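\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\inc}[2]{\langle #1\,|\,#2\rangle}

\title{On the Gap Between the Sum Capacity and Its GDOF Approximation in the $K$-user Symmetric MIMO Gaussian Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $K$-user symmetric MIMO Gaussian interference channel with constant coefficients, $M$ antennas per transmitter, $N$ antennas per receiver and $\text{INR}=\text{SNR}^{\alpha}$ is considered. The generalized degrees of freedom (GDOF) give the leading term of its sum capacity. The size of the remainder, called the gap, is shown to depend on the arithmetic of the cross links. The results apply to cross channels that are stable, a subspace condition that holds almost surely when $M^2+N^2<(K-1)MN$. They cover every $\alpha$ up to the very strong interference threshold, except where treating interference as noise is GDOF optimal.

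First, a dichotomy is proved for every stable cross channel that is not equivalent to its complex conjugate. If changes of basis can make its entries algebraic numbers, the gap is bounded outside a small outage set of direct links. Otherwise, the gap tends to infinity for all direct links. Second, in any integer polynomial family of cross channels with a stable member and $\nu\ge1$ moduli, the gap is almost surely of exact order $(\log\text{SNR})^{\nu/(\nu+1)}$. For unstructured channels, $\nu=K(K-1)MN-K(M^2+N^2)+1$. When $\alpha\neq1$, the matching inner bound omits a set of SNR values of finite logarithmic measure. The outer bounds hold for all codes and all block lengths, and the GDOF is obtained in closed form.
\end{abstract}

\section{Introduction}
The generalized degrees of freedom (GDOF) were introduced as a step towards approximating the capacity of the Gaussian interference channel (IC) to within a constant. For two users, this program succeeded: the Han-Kobayashi (HK) scheme \cite{hk} is within a constant of capacity with single antennas \cite{etw} and with multiple antennas \cite{kv}. It also succeeded for the symmetric SIMO IC with $K=N+1$ \cite{gj2}. The subject of this work is how far it can succeed with more users.

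With more users, interference alignment (IA) is needed \cite{cj,gj1}. For constant channels, real IA \cite{mot} achieves $MN/(M+N)$ degrees of freedom (DOF) per user \cite{gmk}, and the optimality of this value is studied in \cite{wsj,ly}. Mohapatra and Murthy \cite{mm} derived inner and outer bounds on the GDOF of the $K$-user symmetric MIMO IC. Their bounds meet for $K\le N/M+1$, but in general not for larger $K$. Under finite precision channel knowledge, the GDOF is given in \cite{dj}.

Less is known beyond the leading term. When all cross gains are equal, the GDOF of the single antenna IC is known \cite{jv}, and so is the sum capacity to within a constant outside an outage set \cite{oen}. A similar result holds for the two-user $X$-channel \cite{nm}. For general gains, asymptotic IA loses an unbounded amount. Such a loss is unavoidable for vector space schemes with limited diversity \cite{lo}, but that result places no limit on other codes. The DOF themselves are known to drop when all the gains are rational \cite{eo}.

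The contributions of this paper are as follows.
\begin{enumerate}
\item Two outer bounds, valid for all codes, are derived in Theorems~\ref{th:first} and~\ref{th:second}. The first charges a code for imperfect alignment. The second shows that nearly perfect alignment forces the desired signal to align with the interference.
\item An inner bound is derived in Theorem~\ref{th:inner}, using one aligned layer and one private layer.
\item For every stable cross channel that is not self-conjugate, Theorem~\ref{th:dich} shows that a constant gap is possible exactly when the cross channel is algebraic. No genericity is assumed of the cross links.
\item Theorem~\ref{th:order} gives the exact order of the gap in the weak, moderate and strong interference regimes, for unstructured and structured cross links.
\end{enumerate}

Logarithms are natural, $L\triangleq\log\rho$ where $\rho\ge e$ is the SNR, $m\triangleq\min(M,N)$ and $n\triangleq\max(M,N)$. A signal over $T$ channel uses is a matrix with $T$ columns, and its entropy $H(\cdot)$, differential entropy $h(\cdot)$ and mutual information are divided by $T$. A prime on a random variable denotes an independent copy. The positive constants $c$ and $C$, and those in $O(\cdot)$, may depend on the channel matrices and on $\alpha$. They never depend on $\rho$, $T$ or the input distribution. A polynomial has \emph{size} at most $s$ if it has integer coefficients, its degree is at most $s$, and the absolute values of its coefficients add up to at most $e^s$.

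Section~\ref{sec:prelim} gives the model. Sections~\ref{sec:outer} and~\ref{sec:inner} state the outer and inner bounds, which are discussed in Section~\ref{sec:disc}. Section~\ref{sec:concl} concludes, and the Appendix contains the proofs.

\section{Preliminaries}\label{sec:prelim}
\subsection{System Model}
Receiver $i$ observes
\begin{equation}
\mathbf{y}_i=\sqrt{\rho}\,\bH_{ii}\bx_i+\sqrt{\rho^{\alpha}}\sum_{j\ne i}\bH_{ij}\bx_j+\mathbf{z}_i ,
\end{equation}
where $\mathbf{z}_i\sim\mathcal{CN}(\mathbf{0},\bI_N)$ and each input has average power at most one. The matrices $\bH_{ij}\in\C^{N\times M}$ are constant and known to all nodes. The collection $\bH=(\bH_{ij})_{i\ne j}$ is the \emph{cross channel}, and $(\bH_{ii})_i$ is the \emph{direct channel}.

\subsection{Generalized Degrees of Freedom and the Gap}
Let $C_\Sigma(\rho,\alpha)$ be the sum capacity. The per user GDOF is $\limsup_{\rho\to\infty}C_\Sigma/(KL)$. With $\alpha_0\triangleq\frac{m+n}{m+2n}$, define
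\begin{equation}\label{eq:d}
d(\alpha)\triangleq\begin{cases}
m-\frac{m^2}{n}\min(\alpha,1-\alpha), & 0<\alpha\le\alpha_0,\\[2pt]
m(1-\alpha)^++\frac{mn}{m+n}\,\alpha, & \alpha_0\le\alpha\le 1+\frac{m}{n},
\end{cases}
\end{equation}
and define the \emph{gap}
\begin{equation}
G(\rho)\triangleq K\,d(\alpha)L-C_\Sigma(\rho,\alpha).
\end{equation}
At $\alpha=1+m/n$, the function $d$ reaches the interference-free value $m$. When $M=N$ and $\alpha\le\frac12$, it equals $M(1-\alpha)$, which treating interference as noise achieves. It is therefore assumed throughout that
\begin{equation}\label{eq:range}
0<\alpha\le 1+\tfrac{m}{n},\qquad\text{and }\alpha>\tfrac12\text{ if }M=N .
\end{equation}
In this range, $d(\alpha)>m(1-\alpha)^+$. Both bounds use the following description of $d(\alpha)$.
\begin{lemma}\label{lem:lp}
Let
\begin{align*}
f_1(r)&=m(1-\alpha)^++Mr,\\
f_2(r)&=m(1-\alpha)^++N(\alpha-r),\\
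f_3(r)&=m(1-2\alpha)^++N(\alpha-r)+Mr .
\end{align*}
There is $r_*\in(0,\alpha)$ with $\min_k f_k(r_*)=d(\alpha)$, and $r_*=N\alpha/(M+N)$ when $\alpha\ge\alpha_0$. Also, some convex combination of $f_1,f_2,f_3$, with weight less than one on $f_1$, equals $d(\alpha)$ for all $r$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:prelim}.\end{IEEEproof}

\subsection{Stable Cross Channels}
For a product $V=V_1\times\cdots\times V_K$ of subspaces of $\C^M$, let $W_i(V)=\sum_{j\ne i}\bH_{ij}V_j$ and
\begin{equation}
\sigma(V)=\frac1N\sum_i\dim W_i(V)-\frac1M\sum_j\dim V_j .
\end{equation}
The cross channel is \emph{stable} if $\sigma(\C^{KM})=0$ and $\sigma(V)>0$ for every other nonzero product $V$. This is stability of a quiver representation in the sense of King \cite{king}.

Two cross channels are \emph{equivalent} if $\widetilde{\bH}_{ij}=\Theta_i\bH_{ij}\Psi_j^{-1}$ for invertible matrices $\Theta_i$ and $\Psi_j$. A cross channel is \emph{algebraic} if it is equivalent to one whose entries are algebraic numbers. It is \emph{self-conjugate} if it is equivalent to its entrywise complex conjugate.
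\begin{lemma}\label{lem:stable}
If $M^2+N^2<(K-1)MN$, almost every cross channel is stable. The equivalence class of any stable cross channel has complex dimension $K(M^2+N^2)-1$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:prelim}.\end{IEEEproof}

A \emph{family} is a cross channel $\bH(z)$ whose entries are integer polynomials in complex parameters $z$, and which is stable for at least one $z$. If $\mathcal{X}$ is the set of cross channels equivalent to some member, the \emph{number of moduli} is
\begin{equation}
\nu\triangleq\dim\mathcal{X}-K(M^2+N^2)+1 .
\end{equation}
It counts the parameters that changes of basis cannot remove.

\section{Outer Bound}\label{sec:outer}
In this section, the cross channel is stable and the direct channel is arbitrary. Call $U=(U_1,\ldots,U_K)$ \emph{admissible} if the $U_j\in\C^{M\times T}$ are independent and have finite second moments and finite differential entropies. With $S_i=\sum_{j\ne i}\bH_{ij}U_j$, the \emph{misalignment} of $U$ is
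\begin{equation}
\D(U)\triangleq\frac1N\sum_i h(S_i)-\frac1M\sum_j h(U_j).
\end{equation}
It is bounded below by a constant (Appendix~\ref{app:doubling}). Fix $C_0$ such that $\Delta\triangleq\D(U)+C_0\ge1$ for all admissible $U$.

For independent inputs $X_j$ that meet the power constraint, the side information used is
\begin{equation}\label{eq:U}
U_j=\sqrt{\rho^\alpha}\,X_j+G_j,
\end{equation}
where $G_j$ is independent standard complex Gaussian noise. The first bound retains the misalignment in the usual genie-aided inequalities.
\begin{theorem}\label{th:first}
For all independent inputs, with $U$ as in \eqref{eq:U},
\begin{equation}
\sum_i I(X_i;Y_i)\le K\,d(\alpha)L-c\,\Delta+C .
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:first}.\end{IEEEproof}

The next three lemmas describe signals with small misalignment. For random matrices $A$ and $B$, write
\begin{equation}
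\inc{B}{A}\triangleq I(B;A+B),
\end{equation}
evaluated with $A$ and $B$ independent. When $h(A)$ is finite, this equals $h(A+B)-h(A)$.
\begin{lemma}\label{lem:doubling}
Every admissible $U$ satisfies $\inc{U}{U}=O(\Delta)$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:doubling}.\end{IEEEproof}

Thus $U$ is nearly closed under addition. It is also nearly closed under multiplication by a complete set of invariants of the cross channel. For integers with $pM=qN$, let $\Ub$ stack $p$ copies of each $U_j$, and let $\Sbar$ stack $q$ copies of each $S_i$, with all blocks independent. Both have $w=KMp$ rows. For $\bg\in\C^{w\times w}$, put $[\bg]\triangleq\inc{\bg\Ub}{\Ub}$.
\begin{lemma}\label{lem:inv}
Every stable cross channel lies in a Zariski open set $\Omega$ of stable cross channels, defined over $\mathbb{Q}$ and closed under equivalence, with the following properties. There are $p$, $q$ and a finite list $\tau=(\tau_l)$ of rational functions over $\mathbb{Q}$, regular on $\Omega$, such that:
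\begin{enumerate}
\item Two points of $\Omega$ are equivalent if and only if $\tau$ takes the same value at both.
\item For $\bH\in\Omega$, there are a basis $(\bg_a)$ of $\C^{w\times w}$ and an invertible matrix $\bB_0$ such that $[\tau_l(\bH)\bI]$, $[\bg_a]$ and $\inc{\bB_0\Ub}{\Sbar}$ are $O(\Delta)$ for all admissible $U$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:inv}.\end{IEEEproof}

A polynomial of size $s$ may be a sum of $e^s$ signed monomials. The next lemma shows that the cost of multiplying by it is nevertheless linear in $s$.
\begin{lemma}\label{lem:dilate}
Let $A$ have finite second moment and finite differential entropy, and let $\tau\in\C^k$. Put $\Phi=\inc{A}{A}+\inc{-A}{A}+\sum_l\inc{\tau_lA}{A}$. For every integer $s\ge1$ and every polynomial $P$ of size at most $s$,
\begin{equation}
\inc{P(\tau)A}{A}\le 66\,s\,\Phi .
\end{equation}
\end{lemma}
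\begin{IEEEproof}See Appendix~\ref{app:dilate}.\end{IEEEproof}

Let $s_\tau(u)$ be the least integer $s\ge1$ such that every point of the unit disc is within $e^{-u}$ of $P(\tau)$ for some $P$ of size at most $s$. It is infinite if there is no such $s$.
\begin{theorem}\label{th:second}
Let $\tau=\tau(\bH)$. For all independent inputs and every user $i$,
\begin{equation}
I(X_i;Y_i)\le m(1-\alpha)^+L+C\,s_\tau(\alpha L/2)\,\Delta .
\end{equation}
Consequently,
\begin{equation}\label{eq:gap}
G(\rho)\ge\frac{c\,L}{s_\tau(\alpha L/2)}-C .
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:second}.\end{IEEEproof}

Call $t\in\C^\nu$ \emph{typical} if, for some $C$, every nonzero polynomial $P$ of size at most $s$, $s\ge1$, satisfies $|P(t)|\ge\exp(-Cs^{\nu+1})$.
\begin{lemma}\label{lem:dense}
Suppose that $\tau$ has a non-real entry.
\begin{enumerate}
\item If $\tau$ has a transcendental entry, then $s_\tau(u)=o(u)$ as $u\to\infty$.
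\item If $\nu\ge1$ entries of $\tau$ form a typical point, then $s_\tau(u)=O(u^{1/(\nu+1)})$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:dense}.\end{IEEEproof}

The derivation uses three published results.
\begin{lemma}[Anantharam, Jog and Nair \cite{ajn}]\label{lem:ajn}
Let $\mathbf{A}_i$ be surjective linear maps defined on $\prod_j\mathbb{R}^{r_j}$, and let $a_j,b_i\ge0$. Suppose that $\sum_ja_j\dim V_j\le\sum_ib_i\dim\mathbf{A}_iV$ for all product subspaces $V$, with equality for the whole space. Then $\sum_ja_jh(X_j)-\sum_ib_ih(\mathbf{A}_iX)$ is bounded above over all independent $X_j$ with finite second moments and finite differential entropies.
\end{lemma}
\begin{lemma}[see \cite{iqs,dm}]\label{lem:blow}
Let $\mathcal{B}$ be a linear space of square complex matrices with $\dim\mathcal{B}V\ge\dim V$ for every subspace $V$. Then $\mathcal{B}\otimes\C^{k\times k}$ contains an invertible matrix for some $k$.
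\end{lemma}
\begin{lemma}[Amoroso \cite{amo}; see also \cite{mik}]\label{lem:type}
Almost every point of $\C^\nu$ is typical, that is, has transcendence type $\nu+1$.
\end{lemma}

\section{Inner Bound}\label{sec:inner}
\subsection{Known Results}
In the HK scheme of \cite{etw}, the private signal reaches the other receivers at the noise level. In real IA \cite{mot}, the symbols are integer combinations of monomials in the channel gains. Both ideas are used below. The monomials are taken in the moduli alone, and their degree grows with the SNR. The minimum distance analysis is replaced by a collision estimate, as in Kaufman's proof of the projection theorem \cite{kau}.

\subsection{Alignment with a Private Layer}
Each antenna sends a point of a constellation with about $\rho^{r_*}$ elements, plus a private symbol of power about $\rho^{-\alpha}$. Each receiver decodes only its own message.
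\begin{theorem}\label{th:inner}
Let $\mathcal{F}$ be a bounded measurable set of direct channels.
\begin{enumerate}
\item Let $\bH$ be algebraic and $\eta>0$. There is $C$ such that, for each $\rho$, all users simultaneously achieve the rate $d(\alpha)L-C$ outside a subset of $\mathcal{F}$ of measure at most $\eta$.
\item Let $\bH$ be equivalent to a cross channel with entries in $\Z[t]$, where $t\in\C^\nu$ is typical and $\nu\ge1$. Put $\kappa=\nu/(\nu+1)$. There is $C$ such that, for each $\rho$, all users simultaneously achieve the rate $d(\alpha)L-CL^\kappa$ outside a subset of $\mathcal{F}$ of measure at most $\exp(-L^\kappa)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:inner}.\end{IEEEproof}

\subsection{Tightness of the Outer Bound}
By Theorem~\ref{th:first}, $G(\rho)\ge-C$ for every stable cross channel. The two main results determine how large the gap is.
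\begin{theorem}\label{th:dich}
Let $\bH$ be stable and not self-conjugate, and let $\alpha$ satisfy \eqref{eq:range}.
\begin{enumerate}
\item If $\bH$ is algebraic, then $G(\rho)\le C$ outside an outage set of direct channels of arbitrarily small measure, in the sense of part 1 of Theorem~\ref{th:inner}.
\item If $\bH$ is not algebraic, then $G(\rho)\to\infty$ for every direct channel.
\end{enumerate}
\end{theorem}
\begin{theorem}\label{th:order}
Let $\bH(z)$ be a family with $\nu\ge1$ moduli, and let $\alpha$ satisfy \eqref{eq:range}. For almost every $z$ and almost every direct channel,
\begin{equation}\label{eq:main}
c\,(\log\rho)^{\frac{\nu}{\nu+1}}\le K\,d(\alpha)\log\rho-C_\Sigma(\rho,\alpha)\le C\,(\log\rho)^{\frac{\nu}{\nu+1}} .
\end{equation}
The left inequality holds for all large $\rho$, and in fact for every direct channel. The right inequality holds for $\log\rho$ outside a set of finite measure, and for all large $\rho$ if $\alpha=1$. In particular, the per user GDOF is $d(\alpha)$.

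If $M^2+N^2<(K-1)MN$, these statements hold for almost every cross channel, with
\begin{equation}\label{eq:nu}
\nu=K(K-1)MN-K(M^2+N^2)+1 .
\end{equation}
\end{theorem}
\begin{IEEEproof}Both theorems are proved in Appendix~\ref{app:main}.\end{IEEEproof}

\section{Discussion on the Bounds}\label{sec:disc}
\subsection{Comparison with Existing Results}
\begin{enumerate}
\item For $M\le N$ and $K$ large, the outer bound of \cite{mm} contains the segments $M-\frac{M^2\alpha}{M+N}$ and $\frac{MN\alpha}{M+N}$. By Theorem~\ref{th:order}, these are tight for $\alpha\ge\alpha_0$. For $M<N$ and $\alpha\le\frac12$, the GDOF is strictly below that outer bound.
\item The condition $M^2+N^2<(K-1)MN$ says that the decomposition bound $\frac{MN}{M+N}$ exceeds the counting bound $\frac{M+N}{K+1}$. The value $d(1)=\frac{MN}{M+N}$ agrees with the results and conjectures of \cite{gmk,wsj,ly} in this regime.
\item For $M=N=1$, \eqref{eq:d} is the curve of \cite{etw,jv}. The cross channel of \cite{oen} is equivalent to the one with all gains equal to one, so it is algebraic. By Theorem~\ref{th:order}, its constant gap is lost under almost every complex perturbation of the cross gains.
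\item For $\nu=1$, the square root in \eqref{eq:main} is a counterpart, for noisy vector signals, of the $e^{c\sqrt{\log|A|}}$ law for sums of transcendental dilates of a finite set $A$ \cite{kl,cl}.
\end{enumerate}

\subsection{Numerical Examples}
For unstructured channels, \eqref{eq:d} and \eqref{eq:nu} give the following values.
\begin{center}
\begin{tabular}{c|c|c|c}
$(K,M,N)$ & $d(1)$ & $\nu$ & order of the gap\\\hline
$(4,1,2)$ & $2/3$ & $5$ & $(\log\rho)^{5/6}$\\
$(4,2,2)$ & $1$ & $17$ & $(\log\rho)^{17/18}$\\
$(4,2,5)$ & $10/7$ & $5$ & $(\log\rho)^{5/6}$\\
$(5,2,3)$ & $6/5$ & $56$ & $(\log\rho)^{56/57}$
\end{tabular}
\end{center}
For $(5,2,3)$ at $\alpha=\frac12$, the HK inner bound and the outer bound of \cite{mm} are $9/8$ and $3/2$. The GDOF is $4/3$.

As a structured example, let $M=N=1$, and let the nonzero cross links form a connected $k$-regular bipartite graph with $k\ge2$. Every nonempty proper set of transmitters then has more neighbors than members. Hence the family is stable, and $\nu=K(k-2)+1$.

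The fully connected three-user IC has $k=2$, and its one modulus is $t=h_{12}h_{23}h_{31}/(h_{13}h_{21}h_{32})$. For $\frac12<\alpha\le2$, the gap is bounded outside an outage set if $t=1+\mathrm{i}$, and it tends to infinity if $t=e^{\mathrm{i}}$. For almost every $t$, it is of order $\sqrt{\log\rho}$.

\subsection{Further Remarks}
\begin{enumerate}
\item Self-conjugate channels must be excluded from Theorem~\ref{th:dich}. Let $M=N=\alpha=1$, with arbitrary real cross gains and non-real direct gains. If real symbols are sent and the imaginary part of each output is kept, every user achieves $\frac12L-O(1)$. This is an instance of asymmetric complex signaling \cite{cjw}.
\item The constants in \eqref{eq:main} are not determined. It is also not determined whether the exceptional values of $\rho$ can be removed when $\alpha\ne1$. Cross channels that are not stable are outside the scope of the outer bounds.
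\end{enumerate}

\section{Conclusion}\label{sec:concl}
The accuracy of the GDOF approximation was determined for the $K$-user symmetric MIMO IC with stable cross links. Apart from self-conjugate channels, a constant gap is possible exactly for algebraic cross links. For almost every member of a family with $\nu\ge1$ moduli, the gap has order $(\log\rho)^{\nu/(\nu+1)}$ throughout the range \eqref{eq:range}. The slow convergence of asymptotic alignment is therefore a property of the channel, and no other code avoids it.

\appendix
\subsection{Proofs of Lemmas \ref{lem:lp} and \ref{lem:stable}}\label{app:prelim}
For Lemma~\ref{lem:lp}, put $\beta=\min(\alpha,(1-\alpha)^+)$. Then
\[
f_3=f_1+N(\alpha-r)-m\beta=f_2+Mr-m\beta,
\]
and $\alpha\ge\alpha_0$ if and only if $n\alpha\ge(m+n)\beta$. These relations give the following table, where the last column lists the weights on $(f_1,f_2,f_3)$.
\begin{center}
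\begin{tabular}{l|c|c|c}
case & $r_*$ & at $r_*$ & weights\\\hline
$\alpha\ge\alpha_0$ & $N\alpha/(M+N)$ & $d=f_1=f_2\le f_3$ & $(N,M,0)/(M+N)$\\
$\alpha<\alpha_0$, $M\le N$ & $\alpha-M\beta/N$ & $d=f_1=f_3\le f_2$ & $(N-M,0,M)/N$\\
$\alpha<\alpha_0$, $M>N$ & $N\beta/M$ & $d=f_2=f_3\le f_1$ & $(0,M-N,N)/M$
\end{tabular}
\end{center}
In each row, the weighted sum does not depend on $r$, and $0<r_*<\alpha$ by \eqref{eq:range}.

The first claim of Lemma~\ref{lem:stable} follows from a dimension count, as in \cite{bct}. If $\bH$ is not stable, there are subspaces with $\bH_{ij}V_j\subseteq W_i$, of dimensions $\dim V_j=Mx_j$ and $\dim W_i=Ny_i$, whose averages $x$ and $y$ satisfy $y\le x$, $x>0$ and $y<1$. Write $x_j=x+\xi_j$ and $y_i=y+\zeta_i$. The dimension of the set of such subspaces, minus the number of linear conditions on $\bH$, is
\begin{align*}
&M^2\sum_jx_j(1-x_j)+N^2\sum_iy_i(1-y_i)-MN\sum_{i\ne j}x_j(1-y_i)\\
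&\quad=K\big[M^2x(1-x)+N^2y(1-y)-(K-1)MNx(1-y)\big]-\sum_i(M^2\xi_i^2+MN\xi_i\zeta_i+N^2\zeta_i^2)\\
&\quad\le K\big[M^2+N^2-(K-1)MN\big]\,x(1-y)<0 .
\end{align*}
Hence the unstable channels lie in finitely many proper subvarieties.

For the second claim, it suffices to show that every solution of $\Theta_i\bH_{ij}=\bH_{ij}\Psi_j$ is a common scalar. Subtract an eigenvalue of $\Psi_1$ from all the matrices. Let $V=\prod_j\ker\Psi_j\ne0$ and $V^*=\prod_j\operatorname{im}\Psi_j$. Since $W_i(V)\subseteq\ker\Theta_i$ and $W_i(V^*)\subseteq\operatorname{im}\Theta_i$, one has $\sigma(V)+\sigma(V^*)\le0$. Stability forces $V=\C^{KM}$. Then all $\Psi_j$ vanish, and so do all $\Theta_i$.

\subsection{Elementary Entropy Inequalities}
The following standard facts are used repeatedly; see \cite{km} for this calculus. All variables have finite second moments.

(S1) By data processing, $\inc{\bg B}{\bg A}\le\inc{B}{A}$ for any linear map $\bg$, and $\inc{B}{A+F}\le\inc{B}{A}$ for independent $F$.

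(S2) For independent variables, the chain rule gives $\inc{F}{A}\le\inc{B+F}{A}=\inc{B}{A}+\inc{F}{A+B}$. With (S1), this yields the triangle inequality $\inc{F}{A}\le\inc{F}{B}+\inc{B}{A}$.

(S3) If the $A_l$ are independent and the $B_l$ have any joint law, then $\inc{\sum B_l}{\sum A_l}\le\sum\inc{B_l}{A_l}$. Indeed, the left side is at most the mutual information across the parallel channels $B_l\mapsto A_l+B_l$.

(S4) If $h(A)$ is finite, then $\inc{-A}{A}\le2\inc{A}{A}$. This holds because
\[
h(A-A')+h(A'')\le h(A-A',A'+A'')\le h(A+A'')+h(A'+A'').
\]

(S5) Let $A=A_0+Z$, where $Z$ is independent Gaussian noise with i.i.d.\ columns of fixed nonsingular covariance. Let $\lfloor\cdot\rfloor$ round real and imaginary parts. Then $h(A)=H(\lfloor A_0\rfloor)+O(1)$. Moreover, $h(B)\le h(A)+O(1)$ for any jointly distributed $B$ with $\E\|A-B\|^2=O(T)$. To see this, use
\[
H(\lfloor A_0\rfloor)\le I(A_0;A)+H(\lfloor A_0\rfloor-\lfloor A\rfloor),\qquad h(B)\le H(\lfloor A_0\rfloor)+h(B-\lfloor A_0\rfloor),
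\]
and bound the last term of each inequality through its second moment.

\subsection{Proof of Theorem \ref{th:first}}\label{app:first}
Let $\gamma=\rho^{(1-\alpha)/2}$ and $\widetilde S_i=Y_i-\sqrt\rho\,\bH_{ii}X_i$. By (S5), $h(\widetilde S_i)=h(S_i)+O(1)$. Also, $I(X_i;U_i)=h(U_i)+O(1)$ and $\sqrt\rho X_i=\gamma(U_i-G_i)$.

Give receiver $i$ three kinds of side information in turn: $U_i$ together with all other inputs, nothing, and $U_i$ alone. This yields
\begin{align*}
I(X_i;Y_i)&\le h(U_i)+h(Z_i-\gamma\bH_{ii}G_i)+O(1),\\
I(X_i;Y_i)&\le h(Y_i)-h(S_i)+O(1),\\
I(X_i;Y_i)&\le h(U_i)+h(\widetilde S_i-\gamma\bH_{ii}G_i)-h(S_i)+O(1).
\end{align*}
Since $\bH_{ii}$ has rank at most $m$, the Gaussian maximum entropy bound gives
\begin{align*}
h(Z_i-\gamma\bH_{ii}G_i)&\le m(1-\alpha)^+L+O(1),\\
h(Y_i)&\le[N\alpha+m(1-\alpha)^+]L+O(1),\\
h(\widetilde S_i-\gamma\bH_{ii}G_i)&\le[N\alpha+m(1-2\alpha)^+]L+O(1).
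\end{align*}
Define $r$ by $\sum_jh(U_j)=KMrL$, so that $\sum_ih(S_i)=KNrL+N\D$. Up to $O(1)$, the sum $\sum_iI(X_i;Y_i)$ is then at most each of
\[
Kf_1(r)L,\qquad Kf_2(r)L-N\D,\qquad Kf_3(r)L-N\D .
\]
The convex combination in Lemma~\ref{lem:lp} completes the proof.

\subsection{Proof of Lemma \ref{lem:doubling}}\label{app:doubling}
\emph{Step 1: lower bounds.} Lemma~\ref{lem:ajn} also holds for complex maps with the condition tested on complex subspaces only. Indeed, the slack in the condition is submodular and is the same for a real subspace $V$ and for $\mathrm{i}V$. It is therefore at least the average of the slacks of $V+\mathrm{i}V$ and $V\cap\mathrm{i}V$.

The lemma extends to $T$ columns with the same constant. Apply it to each column given all the earlier columns of $U$, which preserves the independence of the blocks, and use the chain rule. In particular, $\D(U)\ge-C$.

For a subspace $E$ of row vectors of length $KM$, fix a basis and let $EU$ denote the corresponding linear forms of $U$. Put $\theta=h(U)/(KM)$. Then
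\begin{equation}\label{eq:lower}
h(EU)\ge\theta\dim E-O(\Delta),
\end{equation}
with a constant that depends on $E$. To prove this, let $\epsilon=1/(KM^2N)$. Apply Lemma~\ref{lem:ajn} with weight $1/N$ on each $S_i$, weight $\epsilon$ on $EU$, and weight $1/M+\epsilon\dim E/(KM)$ on each $U_j$. The terms in $\epsilon$ leave the slack unchanged for $V=0$ and for the whole space. For other $V$, they lower it by at most $\epsilon KM=1/(MN)\le\sigma(V)$.

\emph{Step 2: tight subspaces.} Call $E$ \emph{tight} if $h(EU)=\theta\dim E+O(\Delta)$ for all admissible $U$. By submodularity of entropy and \eqref{eq:lower}, sums and intersections of tight subspaces are tight.

Let $\mathcal{T}_j$ and $\mathcal{R}_i$ be the row spaces that define $U_j$ and $S_i$. They are tight by \eqref{eq:lower}, since $\sum h(U_j)=KM\theta$ and $\sum h(S_i)=KN\theta+N\D$.

Call $E$ \emph{split} if $E=\bigoplus_j(E\cap\mathcal{T}_j)$. Some $\mathcal{R}_i$ is not split. Otherwise, the values of $\sigma$ on the first block and on the product of the other blocks would add up to zero.

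Let $E$ be a tight, non-split subspace of least dimension. Put $E_0=\bigoplus_j(E\cap\mathcal{T}_j)$, which is tight, and $b=\dim E-\dim E_0>0$. For each $j$, the subspace $E\cap(E_0+\sum_{l\ne j}\mathcal{T}_l)$ is tight and contains $E_0$. By minimality, it equals $E_0$ or $E$. Hence the projection $E/E_0\to\mathcal{T}_j/(E\cap\mathcal{T}_j)$ is injective or zero. It is injective for at least two indices $j$ and $k$, since $E$ is not split.

Let $W=E_0U$. Choose $b$ rows that complete $E_0$ to $E$. Applied to $U$, they give $\sum_lA_l$, where $A_l$ is a linear function of $U_l$. The $A_l$ are independent given $W$. By tightness and \eqref{eq:lower},
\[
h(A_j+A_k|W)\le\theta b+O(\Delta),\qquad h(A_k|W)\ge\theta b-O(\Delta).
\]
Apply the triangle inequality to $A_j$, $A_k$ and $A_j'$, conditioned on their three independent blocks of $W$ and $W'$. This gives
\begin{equation}\label{eq:piece}
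h(A_j+A_j'|W,W')\le2h(A_j+A_k|W)-h(A_k|W)\le\theta b+O(\Delta).
\end{equation}

\emph{Step 3: passing to all of $U$.} Let $\widetilde U=U+U'$ and $\tilde\theta=h(\widetilde U)/(KM)$. Given $\widetilde U$, the blocks of $U$ remain independent, and the average value of $\theta$ for the conditional law is $2\theta-\tilde\theta$. The chain rule gives
\[
2h(U_j)=h(\widetilde U_j)+h(U_j|\widetilde U),\qquad 2h(S_i)\ge h(S_i+S_i')+h(S_i|\widetilde U).
\]
Hence $\D(\widetilde U)+\D(U|\widetilde U)\le2\D(U)$. Both terms are bounded below, so both are $O(\Delta)$.

Use tightness of $E_0$ for $U$ and for $\widetilde U$, and \eqref{eq:lower} for the conditional law. Then
\[
h(W|W+W')=(2\theta-\tilde\theta)\dim E_0+O(\Delta)\le h(W|\widetilde U)+O(\Delta),
\]
that is, $I(W;\widetilde U|W+W')=O(\Delta)$. Finally, by \eqref{eq:lower} and tightness for $\widetilde U$, followed by \eqref{eq:piece},
\[
\tilde\theta b-O(\Delta)\le h(A_j+A_j'|W+W')\le h(A_j+A_j'|W,W')+O(\Delta)\le\theta b+O(\Delta).
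\]
Thus $\inc{U}{U}=KM(\tilde\theta-\theta)=O(\Delta)$.

\subsection{Proof of Lemma \ref{lem:inv}}\label{app:inv}
\emph{Step 1: the construction.} For a collection $A=(A_{ij})_{i\ne j}$ of $q\times p$ matrices, let $\bB_A$ have blocks $A_{ij}\otimes\bH_{ij}$ and zero diagonal blocks. Call $A$ \emph{elementary} if it has a single nonzero entry, equal to one.

Given a subspace $\mathcal{V}\subseteq\C^w$, take the smallest $V_j$ with $\mathcal{V}\subseteq\bigoplus_j\C^p\otimes V_j$. The images $\bB_A\mathcal{V}$ span $\bigoplus_i\C^q\otimes W_i(V)$, whose dimension is
\begin{equation}\label{eq:expand}
p\sum_j\dim V_j+pM\sigma(V)\ge\dim\mathcal{V}.
\end{equation}
Apply Lemma~\ref{lem:blow}, starting from $(p,q)=(N,M)$. For some multiple of this pair, some $\bB_0=\bB_{A_0}$ is invertible. Since the determinant is a polynomial in $A$, the collection $A_0$ may be taken to have integer entries.

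The \emph{generators} are the following matrices:
\begin{itemize}
\item the matrices $\bB_0^{-1}\bB_A$ with $A$ elementary;
\item the \emph{copy maps}, which send one copy of a user's block to one copy of the same user's block and are zero elsewhere.
\end{itemize}
A subspace is invariant under the copy maps exactly when it has the form $\bigoplus_j\C^p\otimes V_j$. By \eqref{eq:expand}, it is then invariant under the other generators exactly when $\sigma(V)=0$. Stability excludes all nontrivial invariant subspaces. By Burnside's theorem, certain words $\bg_1,\ldots,\bg_{w^2}$ in the generators form a basis of $\C^{w\times w}$.

Keep $A_0$ and these words fixed. Let $\Omega$ be the set of cross channels for which $\bB_0$ is invertible and the words form a basis. Every point of $\Omega$ is stable: invertibility gives $\sigma\ge0$ and $\sigma(\C^{KM})=0$, and there is no nontrivial invariant subspace. Let $\tau$ list the coordinates, in the basis $(\bg_a)$, of all generators and of all products $\bg_a\bg_b$.

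\emph{Step 2: proof of part 1.} An equivalence conjugates all generators by one matrix, so it preserves $\Omega$ and $\tau$.

Conversely, let $\tau(\bH)=\tau(\widetilde\bH)$. The linear map $\bg_a(\bH)\mapsto\bg_a(\widetilde\bH)$ is an algebra automorphism that carries each generator to the corresponding generator. It is therefore conjugation by some matrix $\Psi$. Since $\Psi$ commutes with the copy maps, $\Psi=\bigoplus_j\bI_p\otimes\Psi_j$.

The matrix $\Theta=\bB_0(\widetilde\bH)\Psi\bB_0(\bH)^{-1}$ satisfies $\Theta\bB_A(\bH)=\bB_A(\widetilde\bH)\Psi$ for elementary $A$. Its diagonal block $\Theta_i$ at the first copy of receiver $i$ thus satisfies $\Theta_i\bH_{ij}=\widetilde\bH_{ij}\Psi_j$ for all $j\ne i$. The images of the $\widetilde\bH_{ij}$ span $\C^N$, so $\Theta_i$ is invertible.

\emph{Step 3: a ring.} By (S1)--(S3),
\begin{equation}\label{eq:ring}
[\bg\tilde\bg]\le[\bg]+[\tilde\bg],\qquad[\bg+\tilde\bg]\le[\bg]+[\tilde\bg]+2[\bI].
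\end{equation}
The first inequality is the triangle inequality through $\bg\Ub$. The second is the triangle inequality through $\Ub+\Ub'$. Also, $[\bg^{-1}]=[\bg]-\log|\det\bg|^2$ for invertible $\bg$.

Let $\mathcal{A}$ be the set of matrices with $[\bg]=O(\Delta)$ for all admissible $U$. By Lemma~\ref{lem:doubling} and (S4), it contains $\pm\bI$ and the copy maps. Hence $\mathcal{A}$ is a ring that contains the inverses of its invertible elements.

For elementary $A$, (S1) gives $\inc{\pm\bB_A\Ub}{\Sbar}\le\inc{\pm U_j}{U_j}=O(\Delta)$ for the relevant $j$. Likewise, $\inc{\Sbar}{\Sbar}=O(\Delta)$. The matrix $\bB_0$ is a finite signed sum of such $\bB_A$, so (S2) and (S3) give $\inc{\bB_0\Ub}{\Sbar}=O(\Delta)$. Next, $h(\Sbar)-h(\Ub)=pM\D$, and therefore
\[
\inc{\Sbar}{\bB_0\Ub}=\inc{\bB_0\Ub}{\Sbar}+h(\Sbar)-h(\bB_0\Ub)=O(\Delta).
\]
The triangle inequality through $\Sbar$ gives $[\bB_0^{-1}\bB_A]=\inc{\bB_A\Ub}{\bB_0\Ub}=O(\Delta)$. Thus $\mathcal{A}$ contains all generators and all $\bg_a$.

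\emph{Step 4: extracting scalars.} It remains to show that $\bg=\sum_at_a\bg_a\in\mathcal{A}$ implies $t_a\bI\in\mathcal{A}$. This uses the Capelli polynomial, a standard device \cite{row}. With $k=w^2$, let
\[
\operatorname{Cap}(x;y)=\sum_{\pi\in\mathfrak{S}_k}\operatorname{sgn}(\pi)\,y_0x_{\pi(1)}y_1x_{\pi(2)}\cdots x_{\pi(k)}y_k .
\]
It does not vanish identically on $\C^{w\times w}$. Indeed, let the $x$'s be the $k$ matrix units, and let the $y$'s be matrix units that connect them in order. Then only one term survives.

By multilinearity and alternation, $\Xi=\operatorname{Cap}(\bg_1,\ldots,\bg_k;y)\ne0$ for some $y$'s taken from the basis. Replacing the $a$-th of the first $k$ arguments by $\bg$ gives $t_a\Xi$. So $\Xi$ and $t_a\Xi$ lie in $\mathcal{A}$. The matrices $\bg_b\Xi\bg_c$ span $\C^{w\times w}$, so some integer combination $\Xi_1$ of them is invertible. Both $\Xi_1$ and $t_a\Xi_1$ lie in $\mathcal{A}$, and hence so does $t_a\bI$.

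\subsection{Proof of Lemma \ref{lem:dilate}}\label{app:dilate}
The proof combines the minimization idea of Petridis \cite{pet} with the fibring inequality of Gowers, Green, Manners and Tao \cite{ggmt}. Zero entries of $\tau$ may be discarded. Let $\Lambda$ be the list $(1,-1,\tau_1,\ldots,\tau_k)$.

An \emph{object} $\mathsf{B}=(B,W)$ is a random matrix with side information, and $h(\mathsf{B})\triangleq h(B|W)$ is required to be finite. In a sum of objects, the summands are independent and all their side information is retained. Facts (S1)--(S3) hold for objects by averaging. Define
\[
\varphi(\mathsf{B})=\sum_{\lambda\in\Lambda}\inc{\lambda\mathsf{B}}{\mathsf{B}}\ge0 .
\]
This is unchanged when $\mathsf{B}$ is multiplied by a nonzero scalar.

For objects $\mathsf{F}$ and $\mathsf{B}$, let $\mathsf{F}^*$ be $\mathsf{F}$ with $F+B$ and the side information of $\mathsf{B}$ also revealed. The chain rule gives
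\begin{align*}
h(\mathsf{F})+h(\mathsf{B})&=h(\mathsf{F}+\mathsf{B})+h(\mathsf{F}^*),\\
h(\mathsf{F}+\lambda\mathsf{F}')+h(\mathsf{B}+\lambda\mathsf{B}')&\ge h\big((\mathsf{F}+\mathsf{B})+\lambda(\mathsf{F}+\mathsf{B})'\big)+h\big(\mathsf{F}^*+\lambda(\mathsf{F}^*)'\big).
\end{align*}
The second line also uses that conditioning on $F+B$ and $F'+B'$ separately reduces entropy. Subtracting and summing over $\lambda$,
\begin{equation}\label{eq:fibre}
\varphi(\mathsf{F}+\mathsf{B})+\varphi(\mathsf{F}^*)\le\varphi(\mathsf{F})+\varphi(\mathsf{B}).
\end{equation}

\emph{Step 1: choice of side information.} Put $J=6s$ and $\psi=\varphi-h/J$. Note that $\Phi>0$ by the entropy power inequality, and let $\eta=\Phi(k+3)^{-J}$. Over all objects $(A,W)$, the function $\psi$ is at least $-h(A)/J$. Choose $\mathsf{A}=(A,W)$ within $\eta$ of the infimum and with $\psi(\mathsf{A})\le\Phi-h(A)/J$, which is the value without side information. Then
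\begin{equation}\label{eq:loss}
I(A;W)=h(A)-h(\mathsf{A})\le J\Phi .
\end{equation}
Apply \eqref{eq:fibre} to $\mathsf{F}=a\mathsf{A}$, for any scalar $a\ne0$. The object $a^{-1}\mathsf{F}^*$ competes in the minimization, so $\psi(\mathsf{F}^*)\ge\psi(\mathsf{F})-\eta$. Therefore
\begin{equation}\label{eq:mono}
\psi(\mathsf{B}+a\mathsf{A})\le\psi(\mathsf{B})+\eta\qquad\text{for every object }\mathsf{B}.
\end{equation}

\emph{Step 2: growth of iterated sums.} Let $\mathsf{Z}_0=\mathsf{A}$ and $\mathsf{Z}_{j+1}=\mathsf{Z}_j+\sum_{\lambda\in\Lambda}\lambda\mathsf{Z}_j^{(\lambda)}$, with independent copies. The object $\mathsf{Z}_j$ is $\mathsf{A}$ plus $(k+3)^j-1$ dilates of $\mathsf{A}$. By \eqref{eq:mono}, $\psi(\mathsf{Z}_j)\le2\Phi-h(A)/J$ for $j\le J$. Put $e_j=h(\mathsf{Z}_j)-h(A)$. By (S1) and (S2),
\[
e_{j+1}\le e_j+\varphi(\mathsf{Z}_j)\le(1+1/J)e_j+2\Phi .
\]
Since $e_0\le0$, it follows that $e_J\le4J\Phi$. Every nonempty partial sum of the terms of $\mathsf{Z}_J$ therefore has entropy at most $h(A)+4J\Phi$.

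\emph{Step 3: the polynomial.} Write $P(\tau)=a_1+\cdots+a_b$, where $1\le b\le e^s$ and each $a_l$ is a signed monomial of degree at most $s$. (The case $P=0$ is trivial.) Each step of the recursion offers the multiplier $1$ twice. So each such monomial occurs in $\mathsf{Z}_J$ at least $2^{J-s-1}\ge b^2+1$ times.

Let $\mathsf{A}_j$ be the sum of $j$ independent copies of $\mathsf{A}$. By (S1), $\inc{\mathsf{A}}{\mathsf{A}_j}$ is nonincreasing in $j$. With Step 2 and \eqref{eq:loss}, this gives
\[
b\,\inc{\mathsf{A}}{\mathsf{A}_b}\le h(\mathsf{A}_{b+1})-h(\mathsf{A})\le5J\Phi .
\]
Let $\mathsf{Y}=\sum_la_l\mathsf{A}_b^{(l)}$. By (S3), $\inc{P(\tau)\mathsf{A}}{\mathsf{Y}}\le5J\Phi$. Since $\mathsf{A}+\mathsf{Y}$ is a partial sum of $\mathsf{Z}_J$,
\[
h(\mathsf{A}+P(\tau)\mathsf{A}')\le h(\mathsf{A}+\mathsf{Y})+\inc{P(\tau)\mathsf{A}}{\mathsf{Y}}\le h(A)+9J\Phi .
\]
Removing the conditioning on $W$ and $W'$ adds at most $2J\Phi$, by \eqref{eq:loss}. The total is $11J\Phi=66s\Phi$.

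\subsection{Proof of Theorem \ref{th:second}}\label{app:second}
Let $s=s_\tau(\alpha L/2)$, which may be assumed finite. For $|g|\le1$, choose $P$ of size at most $s$ with $|g-P(\tau)|\le\rho^{-\alpha/2}$. Lemmas~\ref{lem:doubling}--\ref{lem:dilate} and (S4) give $[P(\tau)\bI]=O(s\Delta)$. Since $\E\|\Ub\|^2=O(\rho^\alpha T)$, (S5) yields
\begin{equation}\label{eq:scalar}
[g\bI]=O(s\Delta)\qquad\text{uniformly in }|g|\le1 .
\end{equation}
Any fixed matrix is a finite sum of terms $g\,\bg_a$ with $|g|\le1$. By \eqref{eq:ring}, its value of $[\,\cdot\,]$ is also $O(s\Delta)$.

Let $\mathbf{D}$ have the single nonzero block $\bH_{ii}$, from the first copy of transmitter $i$ to the first copy of receiver $i$. Then
\begin{equation}\label{eq:absorb}
\inc{\bH_{ii}U_i}{S_i}=\inc{\mathbf{D}\Ub}{\Sbar}\le[\bB_0^{-1}\mathbf{D}]+\inc{\bB_0\Ub}{\Sbar}=O(s\Delta).
\end{equation}
Put $A=\bH_{ii}U_i$ and $\gamma=\rho^{(1-\alpha)/2}$. Adding $\gamma\bH_{ii}G_i$ to $Y_i$ cannot lower its entropy. By (S5) and the triangle inequality,
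\[
I(X_i;Y_i)\le\inc{\gamma A}{S_i}+O(1)\le\inc{\gamma A}{A}+\inc{A}{S_i}+O(1).
\]
If $\gamma\le1$, then $\inc{\gamma A}{A}\le[\gamma\bI]$ by (S1). If $\gamma>1$, compute entropies in the range of $\bH_{ii}$, whose dimension is at most $m$. This gives
\[
\inc{\gamma A}{A}\le m\log\gamma^2+\inc{\gamma^{-1}A}{A}\le m(1-\alpha)L+[\gamma^{-1}\bI].
\]
With \eqref{eq:scalar} and \eqref{eq:absorb}, the first claim follows.

For the second, let $\Gamma=Kd(\alpha)L-\sum_iI(X_i;Y_i)$. Theorem~\ref{th:first} gives $c\Delta\le\Gamma+C$. The first claim gives
\[
K\big(d(\alpha)-m(1-\alpha)^+\big)L\le\Gamma+O(s\Delta)=O\big(s(\Gamma+C)\big).
\]
The coefficient of $L$ is positive, so $\Gamma\ge cL/s-C$ for all $T$ and all independent inputs. Fano's inequality gives \eqref{eq:gap}.

\subsection{Proof of Lemma \ref{lem:dense}}\label{app:dense}
Let $\omega$ be a non-real entry of $\tau$. Suppose that polynomials $P_0=1,P_1,\ldots,P_J$ have nonzero values at $\tau$, with $|P_j(\tau)|\le B|P_{j+1}(\tau)|$, where $B,J\ge2$. Starting from a point of the unit disc, subtract in turn the nearest point of the lattice $(\Z+\omega\Z)P_j(\tau)$, for $j=0,\ldots,J$. The integers used are $O(B)$, and the remainder is $O(|P_J(\tau)|)$. The approximating polynomial has size at most
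\begin{equation}\label{eq:greedy}
\max_j\operatorname{size}(P_j)+O(\log(BJ)).
\end{equation}

Let $t\in\C^\nu$ have algebraically independent entries. There are $2^{s^{\nu+1}}$ polynomials with degree less than $s$ in each variable and integer coefficients in $[0,2^s)$. Their values at $t$ lie in a disc of radius $e^{O(s)}$. For large $s$, the pigeonhole principle gives a polynomial $Q_s$ of size $O(s)$ with
\begin{equation}\label{eq:pigeon}
0<|Q_s(t)|\le\exp(-cs^{\nu+1}).
\end{equation}

For part 1, use \eqref{eq:pigeon} with $\nu=1$. For any $\epsilon>0$, it gives $Q$ with $|Q(t)|=e^{-v}$, $v\ge1$, and size at most $\epsilon v$. Take $P_j=Q^j$ and $J=u/v+O(1)$. Size is subadditive under products, so \eqref{eq:greedy} gives $s_\tau(u)\le\epsilon u+O_\epsilon(\log u)$.

For part 2, typicality also gives $|Q_s(t)|\ge\exp(-Cs^{\nu+1})$. Hence, for every $v$ above a constant $v_0$, some polynomial of size $O(v^{1/(\nu+1)})$ has modulus $e^{-v_1}$ at $t$, with $cv\le v_1\le v$. Start from $v=j$, replace $v$ by $v-v_1$, and repeat until $v\le v_0$. The bounds on the sizes decrease geometrically. The product $P_j$ of the polynomials obtained has size $O(j^{1/(\nu+1)})$, and $e^{-j}\le|P_j(t)|\le e^{v_0-j}$. Now use \eqref{eq:greedy} with $J=u+O(1)$.

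\subsection{Proof of Theorem \ref{th:inner}}\label{app:inner}
It suffices to treat large $\rho$. Apply the changes of basis and a constant scaling at the nodes. The cross channel then has entries in $\Z[t]$ in part 2. In part 1, its entries are integers of a number field, which may be taken to contain $\mathrm{i}$. Input entries of modulus at most $2$ are allowed, and the noise has a fixed nonsingular covariance. The new direct matrix $\bF$ of user $i$ is a fixed invertible linear function of $\bH_{ii}$.

Put $r=r_*$. The symbol $\lesssim$ hides a constant factor in part 1, and a factor $\exp(O(L^\kappa))$ in part 2.

\emph{Step 1: the constellation.} A random scalar $x$ with $|x|\le1$ is constructed with two properties. Below, $\bx_j\in\C^M$ and $\hat\bx\in\C^N$ have i.i.d.\ entries distributed as $x$.
\begin{itemize}
\item[(P1)] $\Pr(|x-x'|\le\epsilon)\lesssim\epsilon^2+\rho^{-r}$ for all $\epsilon>0$.
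\item[(P2)] The vector $\sum_{j\ne i}\bH_{ij}\bx_j+\hat\bx$ takes $\lesssim\rho^{Nr}$ values.
\end{itemize}

In part 1, let $\omega_1,\ldots,\omega_D$ be an integral basis, and let $Q=\lceil\rho^{r/D}\rceil$. Take $x=(CQ)^{-1}\sum_ab_a\omega_a$, with $b_a$ independent and uniform on $\{0,\ldots,Q-1\}$. Property (P2) is immediate. A nonzero difference of two such sums has norm at least one. Two of its conjugates have the same modulus as the number itself, and the other $D-2$ are $O(Q)$. So distinct values of $x$ are at least $cQ^{-D/2}$ apart, which is of order $\rho^{-r/2}$. A packing argument gives (P1).

In part 2, let $\ell$ be a constant chosen below. Put
\[
D=\big\lceil(rL/\ell)^{1/(\nu+1)}\big\rceil,\qquad Q=\big\lceil\exp\big(rL/(\ell D^\nu)\big)\big\rceil .
\]
Then $D^\nu=O(L^\kappa)$, $\log Q=D+O(1)$ and $\rho^r\le Q^{\ell D^\nu}\lesssim\rho^r$. Let $P_1,\ldots,P_\ell$ have degree less than $D$ in each variable, with independent coefficients uniform on $\{0,\ldots,Q-1\}$. Take
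\[
x=e^{-CD}\sum_{l=1}^{\ell}\xi_lP_l(t),
\]
with fixed numbers $|\xi_l|\le1$. The vector in (P2) is determined by $N\ell(D+O(1))^\nu$ integers of modulus $O(Q)$. The logarithm of the number of choices is $NrL+O(D^\nu)$, which gives (P2).

For (P1), let $1\le s\le D$, and cut $\{0,\ldots,Q-1\}$ into intervals of length between $2^s$ and $2^{s+1}$. For the monomials with all exponents below $s$, condition on the interval that contains the coefficient of $P_l$. Condition also on all other coefficients and on $P_l'$. At least $2^{s^{\nu+1}}$ equally likely values of $P_l(t)$ remain, and by typicality they are $\exp(-Cs^{\nu+1})$-separated. Moreover, every nonzero value of $(P_l-P_l')(t)$ has modulus at least $\epsilon_0=\exp(-CD^{\nu+1})$. Hence, for some $\delta>0$ that depends only on $t$,
\[
\Pr\big(|(P_l-P_l')(t)|\le\epsilon\big)\le C\epsilon^\delta\qquad\text{for all }\epsilon\ge\epsilon_0 .
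\]
Choose $\ell>2/\delta$. Then $Y=\max_l|(P_l-P_l')(t)|$ satisfies $\E[Y^{-2};Y\ne0]=O(1)$ and $\Pr(Y=0)\le\rho^{-r}$.

Averaged over independent $\xi_l$ uniform on the unit disc, the probability that $|\sum_l\xi_l(P_l-P_l')(t)|\le\epsilon$ is therefore $O(\epsilon^2+\rho^{-r})$. There are $O(L)$ dyadic values of $\epsilon$ between $\rho^{-r/2}$ and $1$. By Markov's inequality, one choice of $\xi$ works for all of them with an extra factor $O(L)$. This proves (P1). The same constellation may be used for all $L$ between two consecutive integers.

\emph{Step 2: the rate.} Transmitter $j$ uses an i.i.d.\ codebook with symbols $\bv_j=\bx_j+\rho^{-\alpha/2}\mathbf{u}_j$, where the entries of $\mathbf{u}_j$ are independent and uniform on the unit disc. The rates $I(\bv_i;\mathbf{y}_i)$ are simultaneously achievable.

Add the independent dither $\sqrt{\rho^\alpha}\,\hat\bx$ to $\mathbf{y}_i$, which can only lower the mutual information. Call the result $\hat{\mathbf{y}}$. The private symbols arrive at the noise level, so (P2) gives $\exp h(\hat{\mathbf{y}}|\bv_i)\lesssim\rho^{Nr}$. To bound $h(\hat{\mathbf{y}})$ from below, drop the independent interference and use (S5). Entropy is at least the negative logarithm of the collision probability, so $h(\hat{\mathbf{y}})\ge-\log p(\bF)-O(1)$, where
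\[
p(\bF)=\Pr\Big(\big\|\sqrt\rho\,\bF(\bv_i-\bv_i')+\sqrt{\rho^\alpha}\,(\hat\bx-\hat\bx')\big\|_\infty\le2\Big).
\]
By Markov's inequality, it suffices to prove that
\begin{equation}\label{eq:goal}
\int p(\bF)\,d\bF\lesssim\rho^{-d(\alpha)-Nr},
\end{equation}
where $\bF$ ranges over a bounded set. In part 1, a subset of arbitrarily small measure may be discarded first.

\emph{Step 3: the collision probability.} Split according to the dyadic size $\rho^{-u/2}$ of $\|\bv_i-\bv_i'\|_\infty$, where $0\le u\le1$. The last class, $u=1$, includes all smaller sizes. Put $\pi(u)=\min(u^+,r)$. Three estimates apply to class $u$.
\begin{itemize}
\item By (P1) and the density of the private symbols, the class has probability $\lesssim\rho^{-M\pi(u)-M(u-\alpha)^+}$.
\item A collision requires $\|\hat\bx-\hat\bx'\|_\infty=O(\rho^{-(u+\alpha-1)/2})$. By (P1), this has probability $\lesssim\rho^{-N\pi(u+\alpha-1)}$.
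\item For given differences, the matrices $\bF$ that cause a collision have measure $O(\rho^{-N(1-u)})$.
\end{itemize}
Thus class $u$ contributes $\lesssim\rho^{-E(u)-Nr}$ to the integral, where
\[
E(u)=M\pi(u)+M(u-\alpha)^++N\pi(u+\alpha-1)+N(1-u-r).
\]
This function is concave between consecutive points of $\{0,\alpha,1-\alpha,1\}\cap[0,1]$, so its minimum is at one of them. For $\alpha\le1$, with the $f_k$ evaluated at $r$,
\begin{align*}
E(0)&=N(1-r)\ge f_2,\\
E(1)&=Mr+M(1-\alpha)\ge f_1,\\
E(1-\alpha)&=M\min(1-\alpha,r)+M(1-2\alpha)^++N(\alpha-r)\ge\min(f_2,f_3),\\
E(\alpha)&=Mr+N\min\big((2\alpha-1)^+,r\big)+N(1-\alpha-r)\ge\min(f_3,f_1).
\end{align*}
For $\alpha>1$, one has $r\le1$, so $E(1)=Mr=d(\alpha)$ and $E(0)=\min(N(\alpha-r),N)\ge d(\alpha)$. Hence $E\ge d(\alpha)$ in all cases. There are $O(L)$ classes, which proves \eqref{eq:goal} in part 2.

\emph{Step 4: removing the factor $L$ in part 1.} Distinct values of $x$ are at least $c\rho^{-r/2}$ apart. So all but $O(1)$ of the classes with $r<u<\alpha$ are empty. On the remaining range, the slope of $E$ is $M$ when $0<u+\alpha-1<r$, and it is $M-N$ otherwise. If $M\ne N$, the sum over classes consists of a bounded number of geometric series with ratios different from one, and \eqref{eq:goal} follows.

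If $M=N$, discard a set of small measure so that $\|\bF^{-1}\|$ is bounded. Except in $O(1)$ classes near $u=1$, a collision then forces $\|\hat\bx-\hat\bx'\|_\infty$ to be of exact order $\rho^{-(u+\alpha-1)/2}$. A nonzero value of this norm lies between $c\rho^{-r/2}$ and $2$. So, up to $O(1)$ classes, only the range with slope $M$ contributes, and \eqref{eq:goal} follows again.

\subsection{Proofs of Theorems \ref{th:dich} and \ref{th:order}}\label{app:main}
Part 1 of Theorem~\ref{th:dich} follows from Theorem~\ref{th:inner}. For part 2, take $\Omega$ and $\tau$ from Lemma~\ref{lem:inv}. Both are defined over $\mathbb{Q}$.

If $\tau(\bH)$ were real, then $\bH$ and its conjugate would have the same value of $\tau$ and would be equivalent. If all entries of $\tau(\bH)$ were algebraic, its fibre in $\Omega$ would be a nonempty variety over the algebraic numbers. It would contain a point with algebraic entries, and $\bH$ would be algebraic. So $\tau(\bH)$ has a non-real entry and a transcendental entry. Lemma~\ref{lem:dense} and \eqref{eq:gap} give $G(\rho)\to\infty$.

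For Theorem~\ref{th:order}, apply Lemma~\ref{lem:inv} at a stable member of the family. The fibres of $\tau$ on $\mathcal{X}\cap\Omega$ are equivalence classes. By Lemma~\ref{lem:stable}, the closure $\mathcal{Y}$ of the image of $z\mapsto\tau(\bH(z))$ is an irreducible variety of dimension $\nu$.

Choose $\nu$ entries of $\tau(\bH(z))$ that are algebraically independent as functions of $z$. They define a map to $\C^\nu$ that is a submersion outside a null set. By Lemma~\ref{lem:type}, for almost every $z$ they form a typical point with non-real entries. Lemma~\ref{lem:dense} and \eqref{eq:gap} give the left inequality in \eqref{eq:main}.

For the right inequality, choose an integer point at which $z\mapsto\tau(\bH(z))$ is defined and has rank $\nu$. Let $t$ consist of $\nu$ coordinates of $z$ in which this rank is attained, and freeze the others. The resulting cross channel has entries in $\Z[t]$, and its image under $\tau$ contains a dense Zariski open subset of $\mathcal{Y}$. By Lemma~\ref{lem:type}, almost every point of $\mathcal{Y}$ comes from a typical $t$. The map $z\mapsto\tau(\bH(z))$ is generically a submersion onto $\mathcal{Y}$. By Lemma~\ref{lem:inv}, almost every $\bH(z)$ therefore satisfies the hypothesis of part 2 of Theorem~\ref{th:inner}.

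Since $\int_1^\infty\exp(-L^\kappa)\,dL<\infty$, Fubini's theorem shows that almost every direct channel is in outage only for a set of $L$ of finite measure. If $\alpha=1$, apply the Borel--Cantelli lemma to integer values of $L$, and use that $C_\Sigma$ is nondecreasing in $\rho$.

Finally, if $M^2+N^2<(K-1)MN$, then by Lemma~\ref{lem:stable} the set of all cross channels is a family. It has $\dim\mathcal{X}=K(K-1)MN$, which gives \eqref{eq:nu}.

\end{document}
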